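\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Proposition}

\begin{document}
\title{Acute sets near the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call a subset of $\R^d$ {\it acute} when all angles between its points are less than $\pi/2$. The largest known acute sets have $2^{d-1}+1$ points and arise by slightly moving vertices of a parallelepiped. We prove that for large $d$ no acute set of this kind has more points. We also prove the bound $(\frac12+o(1))2^d$ for a wider class of perturbations. The problem for arbitrary acute sets remains open.
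\end{abstract}

\section*{Introduction}

We call $X\subset\R^d$ {\it acute} when every angle formed by three of its points is less than $\pi/2$, and we write $f(d)$ for the largest size of such a set. The study of $f(d)$ goes back to 1962, when Danzer and Gr\"unbaum \cite{DG} showed that $2d-1\le f(d)\le 2^d-1$. In 1983 Erd\H os and F\"uredi \cite{EF} found that $f(d)$ grows exponentially. Their random construction was strengthened in \cite{AB} and \cite{H}.

In 2017 Zakharov \cite{Z} obtained $f(d)\ge 1.618^d$ in a different way: he started from a configuration with many right angles and removed them by a small perturbation. Soon afterwards Gerencs\'er and Harangi \cite{GH1} perturbed a $(d-1)$-dimensional cube, added one more point, and got
\begin{equation}\label{lower}
f(d)\ge 2^{d-1}+1.
\end{equation}
This is the exact value for $d=2$ and for $d=3$ \cite{C}. In 2026 the same authors \cite{GH2} proved that
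\begin{equation}\label{upper}
f(d)\le \left(1-\frac{c}{d\log (d+1)}\right)2^d
\end{equation}
for an absolute constant $c>0$. The two bounds differ by a factor of almost 2.

The natural way to recover this factor would be to perturb a large part of the $d$-dimensional cube, without reserving a dimension for the perturbation. We show that this is impossible.

We say that $X\subset \R^d$ is {\it $\delta$-cubical} if an invertible affine map takes its points to within Euclidean distance $\delta$ of distinct vertices of $\{\pm1\}^d$. These vertices are the {\it labels} of the points. Angles are measured before the map is applied, so any parallelepiped is allowed. Our first result says that one dimension always has to be given up.

\begin{theorem}\label{flat}
Let $\epsilon,\delta>0$ and let $d$ be sufficiently large in terms of them. If $X\subset\R^d$ is acute and $\delta$-cubical, then all but at most $\epsilon 2^d$ of its labels lie within distance $66\delta$ of one hyperplane.
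\end{theorem}

From this we derive our main result.

\begin{theorem}\label{exact}
For all sufficiently large $d$, the maximum size of a $10^{-4}$-cubical acute set in $\R^d$ is exactly $2^{d-1}+1$.
\end{theorem}

The constant $\frac12$ survives when a bounded number of coordinates is left unrestricted.

\begin{theorem}\label{asym}
For all $\epsilon,\eta\in(0,1)$ there are $\delta>0$ and $d_0$ with the following property. Let $X\subset\R^d$ be acute, $d\ge d_0$. Suppose that an affine map $L:\R^d\to\R^d$, possibly degenerate, takes every point of $X$ to within distance $\delta$ of a vertex of $\{\pm1\}^d$, and that at least $\eta2^d$ different vertices occur. Then
$$
|X|\le \left(\tfrac12+\epsilon\right)2^d.
$$
\end{theorem}

For example, this bounds all small perturbations of subsets of $T\times\{\pm1\}^{d-k}$, where $T\subset\R^k$ is any fixed finite set.

The closest earlier result is Lemma 2.1 of \cite{GH2}: pairs of points of an acute set with nearly equal midpoints lie in a thin slab. Applied to opposite vertices, it bounds a cubical acute set by $\frac34 2^d$. We use two ideas from that paper: to look at the largest defect of an approximate parallelogram, and to measure this defect in an auxiliary norm. The new point is that the slab can be made to contain points which lie on no side parallel to the sides of the extremal parallelogram.

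These theorems fall short of determining $f(d)$, and they do not improve (\ref{upper}) for arbitrary sets. By Theorem \ref{asym}, the formula $f(d)=(\frac12+o(1))2^d$ would follow if every acute set with more than $2^{d-1}$ points satisfied its hypothesis after the removal of $o(2^d)$ points, with $\eta$ fixed and $\delta\to0$. We have not been able to prove such a stability statement.

\section*{Proof of Theorem~\ref{flat}}

Since affine maps change angles, we work with two scalar products. The standard one is denoted by $x\cdot y$, and its norm by $\|x\|$. The one in which $X$ is acute is denoted by $\langle x,y\rangle$. Thus
\begin{equation}\label{acute}
\langle y-x,z-x\rangle\ge0\qquad(x,y,z\in X),
\end{equation}
with equality only if $y=x$ or $z=x$. Put $g(x,y)=\langle x-y,x-y\rangle$. Then (\ref{acute}) is the triangle inequality for $g$.

We need two propositions. The first is a form of the computation in \cite[Lemma 2.1]{GH2}.

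\begin{claim}\label{key}
Let $x,x',y,y'\in X$, not necessarily distinct, and let
$$w=(y'-y)-(x'-x)$$
be the {\rm twist} of the quadruple $(x,x';y,y')$. Then each of the {\rm corner products}
$$
\langle x'-x,y-x\rangle,\quad \langle x-x',y'-x'\rangle,\quad \langle y'-y,x-y\rangle,\quad \langle y-y',x'-y'\rangle
$$
lies between $0$ and $\langle w,w\rangle$. Also, $|g(x,x')-g(y,y')|$ and $|g(x,y)-g(x',y')|$ are at most $\langle w,w\rangle$. If $x\ne x'$ and $x\ne y$, then $w\ne0$.
\end{claim}

\begin{proof}
Put $v=x'-x$ and $v'=y'-y$. The first two products add up to $\langle v,v-v'\rangle$ and the last two to $\langle v',v'-v\rangle$. The sum of these two numbers is $\langle w,w\rangle$, and their difference is $g(x,x')-g(y,y')$. It remains to use (\ref{acute}) and the symmetry between $x'$ and $y$.
\end{proof}

\begin{claim}\label{half}
For every $\tau>0$ there is $N$ such that for every $S\subset\{\pm1\}^n$ one can declare at most $N$ coordinates {\rm special} so that the following holds. Let $J$ be a set of at most four non-special coordinates, and let $h$ be a halfspace whose inequality does not involve them. Then for each $a\in\{\pm1\}^J$, at least $2^{-|J|}|S\cap h|-\tau2^n$ points of $S\cap h$ coincide with $a$ on $J$.
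\end{claim}

\begin{proof}
Let $\phi$ and $\psi$ be the indicators of $S$ and $h$. We expand them in the characters $\chi_U(\sigma)=\prod_{i\in U}\sigma_i$. By Peres's theorem (see \cite[Section 5.5]{O}), every halfspace satisfies $\sum_{|U|>K}\hat\psi(U)^2\le C/\sqrt K$ with an absolute constant $C$. Choose $K$ so that this is at most $\tau^2/4$. Call $i$ special if
$$
\sum_{U\ni i,\ |U|\le K+4}\hat\phi(U)^2>\tau^2/4.
$$
By Parseval's identity there are at most $4(K+4)/\tau^2$ special coordinates. For nonempty $J'\subset J$ we have
$$
|\E\,\phi\psi\chi_{J'}|=\Big|\sum_{U\cap J=\emptyset}\hat\psi(U)\hat\phi(U\cup J')\Big|\le\tau,
$$
by the Cauchy--Schwarz inequality applied separately to $|U|\le K$ and $|U|>K$. Finally, the indicator of coinciding with $a$ on $J$ is $2^{-|J|}\sum_{J'\subset J}\chi_{J'}(a)\chi_{J'}$.
\end{proof}

Theorem \ref{flat} is the case $k=0$ of the next lemma. The general case will be used for Theorem \ref{asym}.

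\begin{lemma}\label{main}
Let $\epsilon,\delta>0$, $M\ge1$ and $n\ge n_0(\epsilon,\delta,M)$. Let $T\subset\R^k$ have at most $M$ points. Let $V\ne\{0\}$ be a subspace of $\R^{n+k}$ with a scalar product $\langle\cdot,\cdot\rangle$, and let $X$ be an acute subset of a translate of $V$. Suppose that the points $x\in X$ have distinct labels $\bar x\in\{\pm1\}^n\times T$ with $\|x-\bar x\|\le\delta$. Then there are $\theta\in V$ with $\|\theta\|=1$ and $b\in\R$ such that
$$
|\theta\cdot\bar x-b|\le66\delta
$$
for all but at most $\epsilon2^n$ points $x\in X$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{main}]
We may assume that $|X|>\epsilon2^n$. Put
$$
\tau=\frac{\epsilon}{32(M+4)},\qquad r=\lceil 2M/\tau\rceil+2,\qquad \kappa=4\delta.
$$
For $t\in T$ let $S_t$ be the set of $\sigma\in\{\pm1\}^n$ such that $(\sigma,t)$ is a label. We call a coordinate special if it is special for one of the sets $S_t$.

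For $J\subset[n]$, we denote by $x^J$ the point of $X$ whose label is obtained from $\bar x$ by changing the signs in $J$, if such a point exists. Two points {\it agree on $J$} if their labels do. A triple $(x,y,J)$ is a {\it parallelogram} if $J\neq\emptyset$, the points $x\ne y$ agree on $J$, and both $x^J$ and $y^J$ exist. Its twist $w$ is that of $(x,x^J;y,y^J)$.

Let $w^*\in V$ be the vector with $w^*\cdot v=\langle w,v\rangle$ for all $v\in V$. We call $\|w^*\|$ the {\it size} of the parallelogram. It is positive by Proposition \ref{key}. The four labels form an exact parallelogram, so $\|w\|\le4\delta$ and
\begin{equation}\label{size}
\langle w,w\rangle=w^*\cdot w\le\kappa\|w^*\|.
\end{equation}

We call $(x,y,J)$ {\it flexible} if for every $j\in J$ there is $j'\in[n]\setminus J$ such that $|w^*_{j'}|\le\delta\|w^*\|$ and $(x,y,J\cup\{j'\}\setminus\{j\})$ is a parallelogram of no larger size.

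\begin{claim}\label{frame}
There are a point $x_0\in X$ and disjoint pairs $J_1,\ldots,J_r$ of non-special coordinates such that the points $x_s=x_0^{J_s}$ exist and:

1. For all $s\ne u$, the triple $(x_0,x_u,J_s)$ is a flexible parallelogram.

2. For all but at most $\tau2^n$ points $q\in X$, each parallelogram of the form $(x_u,q,J_s\cup J_u)$, $s\neq u$, is flexible.
\end{claim}

\begin{proof}[Proof of Proposition \ref{frame}]
Fix $x,y$ and a set $J'$ of $m-1$ coordinates. List the $j\notin J'$ for which $(x,y,J'\cup\{j\})$ is a parallelogram in order of increasing size. A vector $w^*$ has fewer than $\delta^{-2}$ coordinates exceeding $\delta\|w^*\|$ in absolute value. So every $j$ with at least $\delta^{-2}$ predecessors has a suitable $j'$ among them. Hence for given $x,y$ at most $(\delta^{-2}+1)n^{m-1}$ sets $J$ of size $m$ give a parallelogram which is not flexible.

Next we use the counting from Szemer\'edi's cube lemma. If $A\subset\{\pm1\}^n$ has density $\alpha$, and $\sigma^i$ is $\sigma$ with the $i$-th sign changed, then
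$$
\E_{i,j}\E_\sigma 1_A(\sigma)1_A((\sigma^i)^j)=\E_\sigma\big(\E_i1_A(\sigma^i)\big)^2\ge\alpha^2.
$$
Take $t$ such that $S_t$ has density at least $\epsilon/M$. Choose $\sigma$ and indices $i_1,j_1,\ldots,i_r,j_r$ uniformly and independently, and put $J_s=\{i_s,j_s\}$. We apply the last inequality $r$ times, together with Jensen's inequality. It shows that with probability at least $(\epsilon/M)^{2^r}$, the set $S_t$ contains all vectors obtained from $\sigma$ by performing some of the $r$ double sign changes. In this case let $x_0$ be the point with label $(\sigma,t)$.

With probability $1-O(1/n)$ the $2r$ indices are distinct and non-special. The pair $J_s$ is independent of $\sigma$ and $J_u$, so $(x_0,x_u,J_s)$ is a non-flexible parallelogram with probability $O(1/n)$. The vector $(\sigma^{i_u})^{j_u}$ is independent of all the indices, so the same bound holds for $(x_u,q,J_s\cup J_u)$ with any fixed $q$. Since $|X|\le M2^n$, Markov's inequality shows that the second property is violated with probability $O(1/n)$. The implied constants depend only on $\epsilon,\delta,M$, so a suitable choice exists for large $n$.
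\end{proof}

A point is {\it $s$-low} if it agrees with $x_0$ on $J_s$, and {\it $s$-high} if it agrees with $x_s$ on $J_s$. An $s$-low point $q$ is {\it matched by $u\ne s$} if it is $u$-high and $q^{J_s\cup J_u}$ exists. Likewise, an $s$-high point $q$ is matched by $u\neq s$ if it is $u$-low and $q^{J_s\cup J_u}$ exists.

\begin{claim}\label{match}
There is $I\subset[r]$ with $|I|\ge2$ such that for each $s\in I$, at most $\tau2^n$ of the $s$-low points and at most $\tau2^n$ of the $s$-high points are not matched by any element of $I$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{match}]
Start with $I=[r]$ and delete violating indices one at a time. When $s$ is deleted because of its low points, mark, for every unmatched $s$-low point $q$, the element of $\{\pm1\}^n\times T$ obtained from $\bar q$ by changing the signs in $J_s$.

No element is marked twice. Indeed, suppose that it is marked for $(q,s)$ and later for $(q',u)$. Then $q$ is $u$-high and $q^{J_s\cup J_u}=q'$, so $q$ was matched by $u$. Thus there are at most $M/\tau$ such deletions. The same argument applies to high points, and at least $r-2M/\tau\ge2$ indices remain.
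\end{proof}

Let $\mathcal F$ consist of all flexible parallelograms of the forms $(x_0,x_u,J_s)$ and $(x_u,q,J_s\cup J_u)$, where $s\ne u$ are in $I$. This family is not empty. After multiplying $\langle\cdot,\cdot\rangle$ by a constant, we may assume that the largest size in $\mathcal F$ is 1. By (\ref{size}), all corner products in $\mathcal F$ are then at most $\kappa$.

The functions
$$
l_s(q)=\langle x_s-x_0,q-x_0\rangle,\qquad h_s(q)=\langle x_0-x_s,q-x_s\rangle
$$
are non-negative on $X$ and satisfy
\begin{equation}\label{id}
\langle x_s-x_u,q-x_u\rangle+l_s(x_u)=l_s(q)+h_u(q).
\end{equation}
If $s\neq u$ are in $I$, and either $(x_u,q,J_s\cup J_u)\in\mathcal F$ or $q=x_u$, then both terms on the left are at most $\kappa$. Hence $l_s(q)\le2\kappa$ and $h_u(q)\le2\kappa$. Note that the first conclusion no longer mentions $u$, and the second no longer mentions $s$. By Propositions \ref{frame} and \ref{match}, for each $s\in I$ we have $l_s\le2\kappa$ on all but $2\tau2^n$ of the $s$-low points, and $h_s\le2\kappa$ on all but $2\tau2^n$ of the $s$-high points.

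Now take $(x,y,J)\in\mathcal F$ of size 1. Let $w$ be its twist, and put $\theta=w^*$, $x'=x^J$, $y'=y^J$. The pair $(x,x')$ is either $(x_0,x_s)$ or $(x_u,x_s)$. Using (\ref{id}) in the second case, we see that $\langle x'-x,q-x\rangle\le4\kappa$ for all but $4\tau2^n$ of the points $q$ which agree with $x$ on $J$. For these points
\begin{align*}
0\le\langle y'-y,q-y\rangle&=\langle x'-x,q-x\rangle-\langle x'-x,y-x\rangle+\langle w,q-y\rangle\\
&\le16\delta+\theta\cdot(q-y).
\end{align*}
In the same way, $\theta\cdot(q-y')\le16\delta$ for all but $4\tau2^n$ of the points $q$ which agree with $x'$ on $J$.

Let $\tilde\theta$ be $\theta$ with the coordinates in $J$ replaced by zeros, and let $b=\tilde\theta\cdot\bar y=\tilde\theta\cdot\bar y'$. The two inequalities above give $\tilde\theta\cdot\bar q\ge b-18\delta$ and $\tilde\theta\cdot\bar q\le b+18\delta$, respectively. Each of these fails for at most $4\tau2^n$ points with one particular pattern on $J$. By Proposition \ref{half}, applied to every $S_t$, each fails for at most $16(4+M)\tau2^n$ points of the whole set $X$. Therefore
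\begin{equation}\label{slab}
|\tilde\theta\cdot\bar q-b|\le18\delta
\end{equation}
for all but at most $\epsilon2^n$ points $q\in X$.

It remains to bound $\theta_j$ for $j\in J$. Take $j'$ from the definition of flexibility, and let $(x,x'';y,y'')$ be the corresponding quadruple. Its twist $w''$ satisfies $\langle w'',w''\rangle\le\kappa$. We have
$$
\theta\cdot(x''-x')=\langle y'-x',x''-x'\rangle-\langle y-x,x''-x\rangle+\langle y-x,x'-x\rangle.
$$
The last two products lie in $[0,\kappa]$. The first is a corner product of $(x',x'';y',y'')$, whose twist is $w''-w$, so it lies in $[0,4\kappa]$. Thus $|\theta\cdot(x''-x')|\le20\delta$. But $x''-x'$ is within $2\delta$ of a vector $\pm2e_j\pm2e_{j'}$, and $|\theta_{j'}|\le\delta$. Hence $|\theta_j|\le12\delta$. Since $|J|\le4$, inequality (\ref{slab}) implies $|\theta\cdot\bar q-b|\le66\delta$.
\end{proof}

\section*{Proof of Theorem~\ref{exact}}

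\textbf{Sketch of the proof.} By Theorem \ref{flat}, the labels of a set with more than $2^{d-1}$ points almost fill a facet or a diagonal hyperplane of the cube. If there are at least $2^{d-1}+2$ labels, then those outside this hyperplane outnumber the missing vertices inside it by at least two. This allows us to combine some of the outside labels with most of the hyperplane into a configuration which has to be flat, although it clearly is not.
\vskip 0.5cm

For $Z\subset\{\pm1\}^d$ and a nonempty $J\subset[d]$, write the vertices as $(a,z)$ with $a\in\{\pm1\}^J$, and let $A_z=\{a:(a,z)\in Z\}$. We say that $Z$ is {\it $J$-nested} if $A_z=-A_z$ for all $z$, and of any two sets $A_z$ one contains the other.

\begin{lemma}\label{nested}
Let $Z$ be a $J$-nested set of at least three labels of a $\delta$-cubical acute set. Then all of $Z$ lies within distance $61\delta$ of one hyperplane.
\end{lemma}

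\begin{proof}[Proof of Theorem \ref{exact}]
The set of \cite{GH1} consists of an arbitrarily small perturbation of a $(d-1)$-dimensional cube and one fixed point outside its hyperplane. An affine map takes this cube to a facet of $\{\pm1\}^d$ and the extra point to a vertex of the opposite facet. So (\ref{lower}) is attained by a $10^{-4}$-cubical set.

Now let $S$ be the set of labels of a $10^{-4}$-cubical acute set, and suppose that $|S|\ge2^{d-1}+2$. Put $\lambda=0.01$ and $\epsilon=2^{-70}$.

\begin{claim}\label{plane}
After a symmetry of the cube, $|S\setminus H|\le2\epsilon2^d$, where $H$ is either the set of vertices with $\sigma_1=1$ or the set of vertices with $\sigma_1=\sigma_2$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{plane}]
By Theorem \ref{flat}, all but $\epsilon2^d$ labels belong to a set $Q=\{\sigma:|\theta\cdot\sigma-b|\le\lambda\}$ with $\|\theta\|=1$. So $|Q|\ge(\frac12-\epsilon)2^d$, and it is enough to show that $|Q\setminus H|\le\epsilon2^d$. Assume that $\theta_1\ge\ldots\ge\theta_d\ge0$, and let $m$ be the number of $\theta_i>\lambda$. As in Erd\H os's solution of the Littlewood--Offord problem, $Q$ becomes an antichain once the coordinates after the $m$-th are fixed. If $m\ge3$, this gives $|Q|\le\frac38 2^d$, which is false.

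If $m=2$, then $Q$ has at most two points in each square parallel to the first two axes, and two points occur only on the diagonal $\sigma_1=-\sigma_2$. At most $\epsilon2^d$ squares have fewer than two points. So we are done after changing the sign of $\sigma_2$.

Let $m\le1$, and let $s^2$ be the variance of $W=\sum_{i>m}\theta_i\sigma_i$. By the Berry--Esseen inequality, an interval of length $2\lambda$ contains $W$ with probability at most $3\lambda/s$ when $s>0$. Hence $s\le0.07$, so $m=1$ and $\theta_1\ge0.99$. For one of the two values of $\sigma_1$, membership in $Q$ then requires $|W|\ge0.98$. By Hoeffding's inequality this has probability at most $2e^{-98}<\epsilon$.
\end{proof}

Let $R=H\setminus S$ and $B=S\setminus H$. Then $|B|\ge|R|+2$. For a vertex $p\notin H$, let $\hat p\in H$ be obtained by changing its first sign.

Below we construct a $J$-nested set $Z\subset S$ such that $Y=Z\cap H$ contains at least $99\%$ of $H$. Let us first see what this implies. By Lemma \ref{nested}, there are a unit vector $\theta$ and a number $b$ with $|\theta\cdot\sigma-b|\le\lambda$ on $Z$. Let $o$ be the center of $H$, and put $W(\sigma)=\theta\cdot(\sigma-o)$. Since $Y$ contains two points symmetric about $o$, we have $|\theta\cdot o-b|\le\lambda$. So
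\begin{equation}\label{small}
|W|\le2\lambda\quad\text{on }Z.
\end{equation}
For a uniformly random $\sigma\in H$, the variable $W$ is a sum of independent signs with coefficients $\theta_2,\ldots,\theta_d$, or with coefficients $\theta_1+\theta_2,\theta_3,\ldots,\theta_d$. By the Paley--Zygmund inequality, $W^2\ge\frac12\E W^2$ with probability at least $\frac1{12}$. Hence $\E W^2\le8\lambda^2$. It follows that $|\theta_i|\le3\lambda$ for $i\ge3$ and that $|\theta_1|\ge0.6$. Therefore
\begin{equation}\label{large}
|W(\hat p)|\ge2|\theta_1|-2\lambda>1\quad\text{for all }p\in Z\setminus H.
\end{equation}

The complement of $H$ consists of two cubes of dimension $n=d-2$, on each of which $\sigma_1$ and $\sigma_2$ are fixed. Let $B'$ be the larger of the two corresponding parts of $B$. We will use the fact that among any three vertices of an $m$-dimensional cube, some two differ in at most $2m/3$ coordinates. By a $J$-cube we mean a set of $2^{|J|}$ vertices which coincide outside $J$.

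\medskip
{\it Case 1: $|B'|\ge3$.} Write $|B'|=2^{n-k}$. Then $k\ge67$ by Proposition \ref{plane}, and $|R|\le2|B'|=2^{-k}|H|$. Take a set $D\subset\{3,\ldots,d\}$ of size $m=\min(n,\lceil k\rceil+2)$. At least $|B'|2^{-m-1}$ of the $D$-cubes contain three points of $B'$. This is clear if $m=n$. Otherwise, the $D$-cubes with at most two such points together contain at most half of $B'$.

In each of these $D$-cubes choose two points of $B'$ which differ in at most $2m/3$ coordinates. There are at most $4^m$ possible restrictions of a pair to $D$, so at least $2^{n-4k-10}$ of the pairs have the same restriction. The points of each of these pairs differ in the same set $J$, and $|J|\le2k/3+2$.

Let $Y$ be the union of the $J$-cubes in $H$ which do not meet $R$. Let $Z$ consist of $Y$ and the selected pairs. Then $Z$ is $J$-nested, and $Y$ misses at most a $2^{2-k/3}$ fraction of $H$. By (\ref{small}) and (\ref{large}),
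$$
\P(|W|>2\lambda)\le2^{2-k/3},\qquad \P(|W|>1)\ge2^{-4k-10}.
$$
Kahane's inequality \cite[Chapter 2]{K} states that $\P(|W|>2t)\le4\P(|W|>t)^2$ for every linear combination $W$ of independent random signs and every $t>0$. Applying it four times, we get
$$
\P(|W|>32\lambda)\le2^{64-16k/3}<2^{-4k-10},
$$
a contradiction.

\medskip
{\it Case 2: $|B'|\le2$.} Now $|R|\le2$. We claim that there are distinct $p,p'\in B$, differing in a set $J$, such that one of the following holds:

(a) they lie on the same side of the hyperplane of $H$, and either $R=\emptyset$ or $|J|\le d-10$;

(b) they lie on opposite sides, and either $R=\emptyset$ or $|J|\ge10$.

If $R=\emptyset$, any pair will do. Otherwise take three points of $B$. If they lie on one side, then two of them satisfy (a). If they do not, and no pair satisfies (b), then the two on the same side differ in at most 18 coordinates, and so they satisfy (a).

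In case (a), every $J$-cube is contained in $H$ or disjoint from it. Let $Y$ be the union of the $J$-cubes in $H$ which do not meet $R$. In case (b), $H$ is given by $\sigma_1=\sigma_2$ and $1,2\in J$. Let $Y$ consist of the points of $H$ which coincide on $J$ with no point of $R\cup(-R)$. In both cases $Z=Y\cup\{p,p'\}$ is $J$-nested.

If $R=\emptyset$, then $Y=H$. Otherwise we have discarded at most two out of at least $2^9$ cubes in case (a), and at most four out of at least $2^9$ patterns in case (b). So $Y$ contains $99\%$ of $H$. Moreover, $Y$ contains a point which differs from $\hat p$ in a single coordinate $i\ge3$. When $R\neq\emptyset$, it is enough to try eight such coordinates, outside $J$ in case (a) and inside $J$ in case (b). Hence $|W(\hat p)|\le2\lambda+6\lambda$, which contradicts (\ref{large}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{nested}]
Let $[a,z]$ be the point with label $(a,z)$. Consider all quadruples with labels in $Z$ of the two kinds
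$$
([a,z],[a',z];[a,z'],[a',z']),\qquad ([a,z],[a',z];[-a',z],[-a,z]).
$$
Each of them either has twist zero for a trivial reason or is a parallelogram in the sense of the previous section. Since $|Z|\ge3$, at least one is a parallelogram. Normalize $\langle\cdot,\cdot\rangle$ so that the largest size is 1. By (\ref{size}), Proposition \ref{key} applies to all these quadruples with $\langle w,w\rangle\le\kappa=4\delta$.

Choose $z_0$ for which $A_{z_0}$ is largest, and choose $c$ in the smallest nonempty $A_z$. Put
$$
G(a,a')=g([a,z_0],[a',z_0]),\qquad \Gamma(z,z')=g([c,z],[c,z']).
$$
We claim that for any $y=[a,z]$ and $q=[a',z']$ with labels in $Z$,
\begin{equation}\label{split}
|g(y,q)-G(a,a')-\Gamma(z,z')|\le6\kappa.
\end{equation}
By symmetry assume that $A_{z'}\subset A_z$, and put $p=[a',z]$, $p'=[-a',z]$. The triangle inequality, a quadruple of the first kind and a quadruple of the second kind give, in this order,
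\begin{align*}
g(q,y)+g(y,p')\ge g(q,p')&\ge g(q,p)+g(p,p')-2\kappa\\
&\ge g(q,p)+g(p,y)+g(y,p')-4\kappa.
\end{align*}
Also $g(q,y)\le g(q,p)+g(p,y)$. So $g(q,y)$ is within $4\kappa$ of $g(q,p)+g(p,y)$. By Proposition \ref{key}, these two terms are within $\kappa$ of $\Gamma(z,z')$ and $G(a,a')$, respectively. This proves (\ref{split}).

A quadruple of the second kind over $z_0$ shows that $G(a,a')+G(a,-a')$ is within $2\kappa$ of $G(a',-a')$, and that $G(a,-a')$ is within $\kappa$ of $G(-a,a')$. Thus
\begin{equation}\label{sphere}
|G(a,a')+G(-a,a')-G(a',-a')|\le3\kappa.
\end{equation}

Let $(x,x';y,y')$ be one of our quadruples of size 1, and let $w$ be its twist. The function
$$
\Phi(q)=g(q,x')+g(q,y)-g(q,x)-g(q,y')
$$
is affine, with linear part $2w^*\cdot q$. Suppose that $q$ has its label in $Z$, and apply (\ref{split}) to the four terms. The values of $\Gamma$ cancel. The values of $G$ cancel exactly for a quadruple of the first kind, and up to $6\kappa$ for one of the second kind, by (\ref{sphere}). Hence $|\Phi(q)|\le30\kappa$. So $q$ lies within $15\kappa=60\delta$ of the hyperplane $\Phi=0$, and its label lies within $61\delta$.
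\end{proof}

\section*{Proof of Theorem~\ref{asym}}

Here we combine Lemma \ref{main} with the volume argument of \cite{DG}. As in \cite{GH2}, widths are compared with the variances of the convex hull. We choose $\tau$ small in terms of $\epsilon$, then $\delta$ small in terms of $\tau$ and $\eta$, and finally $d$ large.

Let $K$ be the convex hull of $X$. By (\ref{acute}), the bodies $(K+x)/2\subset K$, $x\in X$, have disjoint interiors, so $|X|\le2^{\dim K}$. We may thus assume that $|X|>2^{d-1}$ and that $K$ is full-dimensional, with centroid at the origin. Let $U$ be uniform in $K$. We give the space of linear functionals the Euclidean norm $s(\phi)=(\E\phi(U)^2)^{1/2}$, and denote the dual norm on $\R^d$ by $\|\cdot\|_K$. If $\xi$ is uniform in $X$ and independent of $U$, then the density of $(U+\xi)/2$ is at most twice that of $U$. It follows that $\E\phi(\xi)^2\le7s(\phi)^2$, and so
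\begin{equation}\label{var}
\sum_{x\in X}\phi(x)^2\le7\cdot2^ds(\phi)^2.
\end{equation}

Let $L_0$ be the linear part of $L$, and put $c=\eta/28$. Let $P$ be the orthogonal projection onto the span of those eigenvectors of the covariance matrix of $L_0U$ whose eigenvalues are at most $c$. We first show that the rank $k$ of $P$ is bounded in terms of $\eta$.

Let $\sigma$ be uniform among the vertices which occur. Choosing one point of $X$ for each of them and using (\ref{var}), we get
$$
\E\|P(\sigma-L(0))\|^2\le14ck/\eta+2\delta^2\le k/2+2.
$$
On the whole cube, $\|P\sigma\|^2$ has mean $k$ and variance at most $2k$, and each unit linear functional has mean square 1. Our vertices have density at least $\eta$, so $\E\|P\sigma\|^2\ge k-\sqrt{2k/\eta}$ and $\|\E\sigma\|^2\le1/\eta$. Hence $k-\sqrt{2k/\eta}-1/\eta\le k/2+2$, and $k$ is bounded.

The other $d-k$ eigenvectors $u$ give $s$-orthogonal functionals $y\mapsto u\cdot L_0y$. Let $\phi_1,\ldots,\phi_k$ be an $s$-orthonormal basis of their orthogonal complement, and put
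$$
\Lambda(y)=(L(y),\phi_1(y),\ldots,\phi_k(y))\in\R^{d+k}.
$$
The linear part $\Lambda_0$ satisfies
\begin{equation}\label{norms}
\|\Lambda_0y\|\ge\sqrt c\,\|y\|_K.
\end{equation}

By (\ref{var}), all but $\tau2^d$ points of $X$ satisfy $\sum_i\phi_i(x)^2\le7k/\tau$. Discard the others. Let $T$ be a $\delta$-net in the corresponding ball of $\R^k$; its size is bounded independently of $d$. Each remaining point $\Lambda(x)$ gets a label in $\{\pm1\}^d\times T$ at distance at most $2\delta$.

These labels are distinct. Indeed, for distinct $x,y\in X$ the functional $\langle x-y,\cdot\rangle$ attains its maximum and minimum on $K$ at $x$ and $y$. So $\|x-y\|_K\ge1$, and $\|\Lambda(x)-\Lambda(y)\|\ge\sqrt c>4\delta$.

Apply Lemma \ref{main} with $V=\Lambda_0(\R^d)$ and the scalar product carried over from $\R^d$. We get a unit vector $\theta=\Lambda_0y$ such that the functional $\psi=\theta\cdot\Lambda_0$ is within $134\delta$ of a constant on a set $X'\subset X$ with $|X'|\ge|X|-2\tau2^d$. Since $\psi(y)=1$, inequality (\ref{norms}) gives $s(\psi)\ge\sqrt c$. Rescale $\psi$ so that $s(\psi)=1$. Then $\psi(X')$ lies in an interval of length $2\lambda$, where $\lambda=134\delta/\sqrt c$.

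By the Brunn--Minkowski inequality, the density $\rho$ of $\psi(U)$ is log-concave. Let it attain its maximum at $m$. One of the values $\rho(m\pm\frac1{10})$ is at least $\rho(m)/e$. Otherwise log-concavity would give $\P(|\psi(U)-m|>j/10)\le e^{-j}$ for all integers $j\ge0$, and the variance would be less than 1. Consequently $\rho\ge e^{-\tau}\rho(m)$ on some interval $I$ of length $h=\tau/10$.

The sets $(x+K\cap\psi^{-1}(I))/2$, $x\in X'$, have disjoint interiors. They lie in a part of $K$ on which $\psi$ varies by at most $h/2+\lambda$. Comparing volumes, we get
$$
|X'|\,2^{-d}e^{-\tau}\rho(m)h\le\rho(m)(h/2+\lambda).
$$
Therefore
$$
|X|\le\left(e^\tau\Big(\frac12+\frac{10\lambda}{\tau}\Big)+2\tau\right)2^d\le\left(\frac12+\epsilon\right)2^d
$$
by the choice of $\tau$ and $\delta$. \qed

\begin{thebibliography}{99}

\bibitem{AB} E. Ackerman and O. Ben-Zwi, {\it On sets of points that determine only acute angles}, European J. Combin. 30 (2009), 908--910.

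\bibitem{C} H. T. Croft, {\it On 6-point configurations in 3-space}, J. London Math. Soc. 36 (1961), 289--306.

\bibitem{DG} L. Danzer and B. Gr\"unbaum, {\it \"Uber zwei Probleme bez\"uglich konvexer K\"orper von P. Erd\H os und von V. L. Klee}, Math. Z. 79 (1962), 95--99.

\bibitem{EF} P. Erd\H os and Z. F\"uredi, {\it The greatest angle among $n$ points in the $d$-dimensional Euclidean space}, Ann. Discrete Math. 17 (1983), 275--283.

\bibitem{GH1} B. Gerencs\'er and V. Harangi, {\it Acute sets of exponentially optimal size}, Discrete Comput. Geom. 62 (2019), 775--780.

\bibitem{GH2} B. Gerencs\'er and V. Harangi, {\it An improved upper bound for acute sets}, arXiv:2612.04183 (2026).

\bibitem{H} V. Harangi, {\it Acute sets in Euclidean spaces}, SIAM J. Discrete Math. 25 (2011), 1212--1229.

\bibitem{K} J.-P. Kahane, {\it Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

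\bibitem{O} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Z} D. Zakharov, {\it Acute sets}, Discrete Comput. Geom. 61 (2019), 212--217.

\end{thebibliography}

\end{document}
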